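# Exact positivity conditions for generalized qudit Choi maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized Choi maps with parameters $a_0,\dots,a_{d-1}$ and their Bell diagonal entanglement witnesses. In every dimension we prove that, when $0\le a_1,\dots,a_{d-1}\le1$, the map is positive if and only if $\sum_k a_k\ge d$. This extends Yamagami's cyclic inequality from consecutive shifts to arbitrary sets of shifts, and gives $2^{d-1}-2^{\lfloor d/2\rfloor}$ atomic maps. For unrestricted parameters we prove a reduction theorem. It yields the complete positivity conditions for $d=4$ and $d=5$, and a three-parameter extension of the Cho–Kye–Lee theorem to every $d$. The decomposable maps are identified in each case.

**PACS:** 03.65.Ud

## 1 Introduction

Every entangled state is detected by an entanglement witness (EW), an observable that is nonnegative on separable states without being a positive operator [1]. Under the Jamiolkowski isomorphism [2], witnesses correspond to positive maps that are not completely positive. Entangled states with positive partial transpose (PPT) require non-decomposable maps, of which Choi's [3] was the first.

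Jafarizadeh, Rezaee and Ahadpour [4] considered the qudit Choi maps
$$\phi_a(\rho)=\sum_{i\in\mathbb Z_d}\Big(\sum_{k\in\mathbb Z_d}a_k\rho_{i+k,i+k}\Big)|i\rangle\langle i|-\rho,\qquad a_k\ge0. \tag{1}$$
Using linear programming, they proposed that $\phi_a$ is positive when $\sum a_k\ge d$ and $1\le a_0\le d-1$. This needs a restriction. Already for $d=3$, Cho, Kye and Lee [5] showed that the exact conditions are
$$a_0\ge1,\qquad a_0+\sqrt{a_1a_2}\ge2,\qquad a_0+a_1+a_2\ge3. \tag{2}$$

For $d>3$ the complete conditions have been unknown, as Chruściński points out [6]. Particular families, including some for $d=4$, are treated in [6–8].

The best known family has the following form. For $K\subseteq\mathbb Z_d\setminus\{0\}$, let $\tau_K$ be the map (1) with $a_0=d-|K|$, $a_k=1$ for $k\in K$, and all other parameters zero. Following work of Tanahashi and Tomiyama [9] and of Ando, Yamagami [10] proved that $\tau_K$ is positive for $K=\{1,\dots,k\}$. Atomicity and optimality of these maps were studied in [11, 12]. A single arbitrary permutation is treated in [13]. Zhao and Hou [14] posed the problem for several permutations and proved positivity for pairs satisfying a matching condition.

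We obtain the following results.

* The map $\tau_K$ is positive for **every** $d$ and **every** $K$. Hence the linear condition of [4] is exact on the cube $0\le a_1,\dots,a_{d-1}\le 1$. For $d\ge3$ it is exact on no larger cube (Theorem 1).
* The positive maps (1) are completely classified for $d=4$ and $d=5$ (Theorem 3).
* The conditions (2) extend to all $d$ when $a_1,\dots,a_{d-1}$ is a geometric progression (Theorem 4).

Section 2 recalls the witnesses and restates positivity as an optimization problem. Section 3 treats arbitrary sets of shifts. Section 4 proves the reduction theorem, and Section 5 applies it. Section 6 deals with non-decomposability, and Section 7 concludes.

## 2 Bell diagonal $d\otimes d$ entanglement witnesses

Put $\omega=e^{2\pi\mathrm i/d}$ and $|\Omega\rangle=\sum_i|ii\rangle$. Define the Bell states and the separable projectors
$$|\psi_{mk}\rangle=\frac1{\sqrt d}\sum_l\omega^{ml}|l,l+k\rangle,\qquad \rho_k=\sum_m|\psi_{mk}\rangle\langle\psi_{mk}|=\sum_l|l,l+k\rangle\langle l,l+k| .$$
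The unnormalized operator corresponding to (1) is
$$W_a=\sum_ka_k\rho_k-d\,|\psi_{00}\rangle\langle\psi_{00}| .$$

The witnesses of second type in [4] use $\rho'_m=\sum_k|\psi_{mk}\rangle\langle\psi_{mk}|$ in place of $\rho_m$. If $\mathcal F$ is the Fourier matrix, then $\mathcal F\otimes\bar{\mathcal F}$ sends $|\psi_{mk}\rangle$ to $|\psi_{-k,m}\rangle$ up to a phase. The two types are therefore locally equivalent, and our results apply to both.

Positivity requires $a_0\ge1$, so we assume $a_0>0$ throughout. More generally, let $A$ be an entrywise nonnegative square matrix with positive diagonal. Put
$$W_A=\sum_{i,j} A_{ij}|ij\rangle\langle ij|-|\Omega\rangle\langle\Omega|,$$
and let $\phi_A$ be the corresponding map. Equation (1) is the circulant case $A_{ij}=a_{j-i}$.

Vector inequalities are meant entrywise. Writing $r(\cdot)$ for the spectral radius and $Q=\mathrm{diag}(q)$, define
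$$\Lambda(A)=\max\Big\{\sum_iq_i:\ q\ge0,\ r(QA)\le1\Big\}. \tag{3}$$
The maximum exists because $q_iA_{ii}\le r(QA)$. In the next lemma, the equivalence of (a)–(c) is standard [6, 13].

**Lemma 1.** *The following are equivalent:*

(a) *$\phi_A$ is positive;*

(b) *$y^TAx\ge(\sum_i\sqrt{x_iy_i})^2$ for all $x,y\ge0$;*

(c) *$\sum_ix_i/(Ax)_i\le1$ for all $x>0$;*

(d) *$\Lambda(A)\le1$, that is, $r(QA)\ge1$ for every probability vector $q$.*

*Proof.* The expectation of $W_A$ in $\eta\otimes\xi$ is $y^TAx-|\sum\eta_i\xi_i|^2$, where $x_i=|\xi_i|^2$ and $y_i=|\eta_i|^2$. Optimizing the phases gives (a)⇔(b). Optimizing over $y$ by the Cauchy–Schwarz inequality gives (b)⇔(c).

If $x>0$ and $q_i=x_i/(Ax)_i$, then $QAx=x$, so $r(QA)=1$. Thus (d) implies (c). Conversely, suppose $r(QA)<1$. Then $x=(I-QA)^{-1}\mathbf 1>0$ satisfies $q_i\le x_i/(Ax)_i$, so (c) gives $\sum q_i\le1$. The case $r(QA)=1$ follows by scaling. ∎

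## 3 Generalized Choi maps with arbitrary shifts

We first prove (b) for indicator vectors, in a stronger form that survives integration over level sets.

The tool is the following counting bound. For prime $d$ it is a case of Pollard's inequality [15]. We prove it for all $d$ by counting relations among three forms, a method familiar from the theory of plane curves [16].

**Lemma 2.** *Let $X,Y\subseteq\mathbb Z_d$, $t=|X\cap Y|$ and $c_k=|\{i\in Y:i+k\in X\}|$. For every $R\subseteq\mathbb Z_d\setminus\{0\}$,*
$$\sum_{k\in R}c_k\le|R|\,t+(|X|-t)(|Y|-t). \tag{4}$$

*Proof.* Put $\alpha=|X|$, $\beta=|Y|$, $m=|R|$ and $N=\sum_{k\in R}c_k$. We may assume $\alpha,\beta,m>0$. The homogeneous polynomials
$$f=\prod_{j\in X}(u-\omega^jw),\qquad g=\prod_{i\in Y}(v-\omega^iw),\qquad h=\prod_{k\in R}(u-\omega^kv)$$
all vanish at the $N$ distinct points $(u,v,w)=(\omega^{i+k},\omega^i,1)$ with $i\in Y$, $k\in R$ and $i+k\in X$.

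Let $\mathcal P_n$ be the space of complex forms of degree $n$ in $u,v,w$. It is zero for $n<0$ and has dimension $D(n)=(n+1)(n+2)/2$ for $n\ge0$. Let $\mathcal S_n$ be the kernel of
$$\mathcal P_{n-\alpha}\oplus\mathcal P_{n-\beta}\oplus\mathcal P_{n-m}\to\mathcal P_n,\qquad(F,G,H)\mapsto Ff+Gg+Hh .$$
For large $n$, vanishing at the $N$ points imposes $N$ independent conditions on $\mathcal P_n$. The image therefore has dimension at most $D(n)-N$, and
$$\dim\mathcal S_n\ge D(n-\alpha)+D(n-\beta)+D(n-m)-D(n)+N. \tag{5}$$

For an upper bound, set $v=u$ and denote this restriction by a bar. We have $\bar f=pf_0$ and $\bar g=pg_0$, where $p=\prod_{j\in X\cap Y}(u-\omega^jw)$ has degree $t$ and $f_0,g_0$ are coprime. Since $0\notin R$, the form $\bar h$ is a nonzero multiple of $u^m$, so it is coprime to $p$.

Every element of $\mathcal S_n$ satisfies
$$p\,(\bar Ff_0+\bar Gg_0)=-\bar H\bar h .$$
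Hence $p$ divides $\bar H$, which confines $\bar H$ to a space of dimension $(n-m-t+1)_+$. If $\bar H=0$, then $(\bar F,\bar G)=L\cdot(g_0,-f_0)$ for a binary form $L$ of degree $n-\alpha-\beta+t$. Finally, the kernel of the restriction on $\mathcal S_n$ is $(u-v)\mathcal S_{n-1}$. For every $n$ we therefore have
$$\dim\mathcal S_n-\dim\mathcal S_{n-1}\le(n-m-t+1)_++(n-\alpha-\beta+t+1)_+ .$$
Summation gives, for large $n$,
$$\dim\mathcal S_n\le D(n-m-t)+D(n-\alpha-\beta+t). \tag{6}$$

Compare (5) and (6), using $D(n-s)=D(n)-s(2n+3)/2+s^2/2$. All terms containing $n$ cancel, leaving
$$2N\le(m+t)^2+(\alpha+\beta-t)^2-\alpha^2-\beta^2-m^2=2mt+2(\alpha-t)(\beta-t).\qquad∎$$

**Theorem 1.** *The map $\tau_K$ is positive for every $d\ge2$ and every $K\subseteq\mathbb Z_d\setminus\{0\}$. Equivalently,*
$$\sum_{i\in\mathbb Z_d}\frac{x_i}{(d-|K|)x_i+\sum_{k\in K}x_{i+k}}\le1\qquad\text{for all }x>0 .$$
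*If $0\le a_k\le1$ for all $k\ne0$, then $\phi_a$ is positive if and only if $\sum_ka_k\ge d$.*

*Proof.* Let $A$ be the matrix of $\tau_K$, and let $R$ be the complement of $K\cup\{0\}$. Then $a_0=|R|+1$. In the notation of Lemma 2, $c_0=t$ and $\sum_kc_k=|X||Y|$. So (4) gives
$$\mathbf 1_Y^TA\mathbf 1_X=|R|\,t+|X||Y|-\sum_{k\in R}c_k\ \ge\ t(|X|+|Y|-t)=|X\cap Y|\,|X\cup Y| . \tag{7}$$

Given $x,y\ge0$, apply (7) to $X=\{i:x_i>s\}$ and $Y=\{i:y_i>s'\}$, and integrate over $s,s'\ge0$. The left side integrates to $y^TAx$.

The right side counts pairs $(i,j)$ with $i\in X\cap Y$ and $j\in X\cup Y$. A given pair is counted exactly when $(s,s')$ lies in $[0,x_i)\times[0,y_i)$ but not in $[x_j,x_i)\times[y_j,y_i)$. This region has area
$$m_{ij}=x_iy_i-(x_i-x_j)_+(y_i-y_j)_+ .$$
By the arithmetic–geometric mean inequality,
$$m_{ij}+m_{ji}=\min\{x_iy_i+x_jy_j,\ x_iy_j+x_jy_i\}\ge2\sqrt{x_iy_ix_jy_j}.$$
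Hence $y^TAx\ge\sum_{i,j}m_{ij}\ge(\sum_i\sqrt{x_iy_i})^2$, and $\tau_K$ is positive.

The parameters with $\sum a_k=d$ and $0\le a_k\le1$ for $k\neq0$ form a cube whose vertices are the $\tau_K$. Convex combinations preserve positivity, and so does an increase of $a_0$. This proves sufficiency. Necessity is Lemma 1(c) at $x=\mathbf 1$. ∎

For $d\ge3$ the bound $a_k\le1$ cannot be raised. Take $a=(d-s,s,0,\dots,0)$ with $1<s<d$, and $x_i=\epsilon^i$ for $0\le i<d$. As $\epsilon\to0$, the sum in Lemma 1(c) tends to $(d-1)/(d-s)>1$.

For a state $\sigma$, put $\pi_k=\mathrm{Tr}(\sigma\rho_k)$ and choose $K=\{k:\pi_k<\pi_0\}$. Theorem 1 then shows that every separable state satisfies
$$d\,\langle\psi_{00}|\sigma|\psi_{00}\rangle\le\sum_{k\in\mathbb Z_d}\min\{\pi_k,\pi_0\}. \tag{8}$$

## 4 Reduction of the optimization problem

We now allow arbitrary parameters. Restricting (3) to vectors supported in an index set $E$ gives $\Lambda(A_E)$, where $A_E$ is the principal submatrix.

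Call $A$ *critical* if every maximizer of (3) is strictly positive. If $E$ is minimal with $\Lambda(A_E)=\Lambda(A)$, then $A_E$ is critical.

The next theorem adapts Nowosad's theorem on local extrema of $\sum_i(Tu)_i/u_i$ [17]. Yamagami [10] applied that theorem to Choi maps under hypotheses of invertibility and on the Hessian, neither of which is needed here. Step 3 is akin to the convexity of diagonally scaled norms [18].

**Theorem 2.** *A critical matrix has exactly one maximizer.*

*Proof.* If $A$ is reducible, then $r(QA)$ is the largest spectral radius of its irreducible diagonal blocks. Problem (3) then splits into independent problems for these blocks, each of which is critical. So let $A$ be irreducible.

Whenever $x\ge0$ and $Ax>0$, the vector $q_i=x_i/(Ax)_i$ is feasible in (3), because $AQ$ fixes the positive vector $Ax$. Every maximizer has this form, with $x>0$ the Perron vector of $QA$.

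*Step 1: $A$ is invertible.* Let $x$ belong to a maximizer, and suppose $Az=0$ with $z\ne0$ real. Along $x+sz$, the sum $\sum q_i$ is affine in $s$ and has a local maximum at $s=0$, so it is constant. Move until a coordinate of $x+sz$ vanishes. This produces a maximizer with a zero entry, a contradiction.

*Step 2: a matrix inequality.* For a complex vector $w$, put $T(w)_{ij}=(A^{-1})_{ij}e^{w_j-w_i}$. Given a maximizer $q$, define the real vector $w$ by $e^{w_i}=(Ax)_i$. Then $T(w)\mathbf 1=q$.

For real $\tilde w$ near $w$ we have $A^{-1}e^{\tilde w}>0$, so $T(\tilde w)\mathbf 1$ is feasible. Thus $w$ is a local maximum of $\sum_{i,j}T(w)_{ij}$. The first derivative shows that the column sums of $T(w)$ equal its row sums $q_i$. The second derivative gives, for real $z$,
$$0\ge\sum_{i,j}T(w)_{ij}(z_j-z_i)^2=2z^T\big(Q-T(w)\big)z .$$
So the Hermitian part of $T(w)-Q$ is positive semidefinite.

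*Step 3: the maximizers form a convex set.* Let $q,q'$ be maximizers with associated vectors $w,w'$. For complex $\zeta$, put
$$w_\zeta=(1-\zeta)w+\zeta w',\qquad Q_\zeta=(1-\zeta)Q+\zeta Q',\qquad M(\zeta)=T(w_\zeta)-Q_\zeta .$$
For real $s,\theta$ we have $M(s+\mathrm i\theta)=U^\dagger M(s)U-\mathrm i\theta(Q'-Q)$, where $U$ is a diagonal unitary. For each fixed $z$, the harmonic function $\mathrm{Re}\langle z|M(\zeta)|z\rangle$ is therefore bounded on the strip $0\le\mathrm{Re}\,\zeta\le1$. By Step 2 it is nonnegative on both boundary lines, so it is nonnegative throughout the strip.

Let $0\le s\le1$ and $Q_sAx=\lambda x$, where $\lambda=r(Q_sA)$ and $x>0$. The vector $z_i=e^{-(w_s)_i}(Ax)_i$ satisfies $T(w_s)z=\lambda^{-1}Q_sz$. Hence
$$0\le z^TM(s)z=(\lambda^{-1}-1)\,z^TQ_sz ,$$
so $\lambda\le1$. Since $\mathrm{Tr}\,Q_s=\Lambda(A)$, the diagonal of $Q_s$ is a maximizer, and $r(Q_sA)=1$.

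*Step 4: uniqueness.* Suppose $q\ne q'$. Since $\mathrm{Tr}\,Q_s$ is constant, the diagonal of $Q_s$ is positive exactly on a bounded open interval of $s$ containing $[0,1]$. On this interval the Perron root $r(Q_sA)$ is simple, hence analytic in $s$, and so identically $1$. By continuity, an endpoint of the interval gives a maximizer with a zero entry. This is a contradiction. ∎

Note that $r(QA^T)=r(QA)$. Uniqueness therefore gives the following.

**Corollary 1.** *The maximizer of a critical matrix $A$ is invariant under every permutation of the indices that takes $A$ to $A$ or to $A^T$. For any circulant $A$ with $d\ge2$,*
$$\Lambda(A)=\max\Big\{\frac d{\sum_ka_k},\ \Lambda(A')\Big\}, \tag{9}$$
*where $A'$ is $A$ with its last row and column deleted.*

Indeed, if a circulant $A$ is critical, its maximizer is constant. Otherwise some maximizer has a zero entry, which a shift moves to the last place.

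## 5 Exact positivity conditions

Let $B_{n,k}=(a_{k(j-i)})_{i,j=1}^n$. For $0\le u\le\frac12$, put
$$Q_3(u)=\mathrm{diag}(u,1-2u,u),\qquad Q_4(u)=\mathrm{diag}(u,\tfrac12-u,\tfrac12-u,u).$$

**Theorem 3.** *For $d=4$ or $5$, the map $\phi_a$ is positive if and only if*
$$a_0\ge1,\qquad a_0+\sqrt{a_ka_{-k}}\ge2\quad(k=1,2),\qquad\sum_ka_k\ge d, \tag{10}$$
*and the following condition holds.*

*For $d=4$: the cubic*
$$\chi(u)=1-a_0+2(a_0^2-a_1a_3)\,u(1-2u)+(a_0^2-a_2^2)\,u^2-\Delta\, u^2(1-2u) \tag{11}$$
*is nonpositive on $0\le u\le1/(a_0+a_2)$, where*
$$\Delta=a_0^3-2a_0a_1a_3-a_0a_2^2+a_2(a_1^2+a_3^2).$$

*For $d=5$: for each $(n,k)\in\{(3,1),(3,2),(4,1)\}$,*
$$r\big(Q_n(u)B_{n,k}\big)\ge1 \tag{12}$$
*at every strict local maximum $u\in(0,\frac12)$ of the polynomial $\det(I-Q_n(u)B_{n,k})$.*

*Proof.* We first show that positivity is equivalent to (10) together with (12) for all $u\in[0,\frac12]$. For $d=4$, only $(n,k)=(3,1)$ is used. Each of these conditions is Lemma 1(d) for a particular probability vector, so each is necessary.

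Conversely, let $\Lambda(A)>1$, and choose a critical $A_E$ with $\Lambda(A_E)=\Lambda(A)$. Its normalized maximizer is a probability vector with $r(QA_E)<1$. If $E=\mathbb Z_d$, this vector is constant, and $\sum a_k<d$.

Otherwise $E$ is an arithmetic progression of step $1$ or $2$, since $d\le5$. The step can be taken to be $1$ when $|E|=d-1$. Thus $A_E=B_{n,k}$ is a Toeplitz matrix, and reversing the indices transposes it. By Corollary 1 the maximizer is symmetric under reversal. It therefore violates (10) if $n\le2$, and (12) if $n\ge3$.

Now assume (10). Then (12) holds at $u=0$ and at $u=\frac12$. On a maximal interval where (12) fails, $\det(I-Q_n(u)B_{n,k})$ is positive, and it vanishes at both ends. The interval thus contains a strict local maximum. This proves the case $d=5$.

For $d=4$, expansion in principal minors gives $\det(I-Q_3(u)B_{3,1})=\chi(u)$. A nonnegative matrix $M$ has $r(M)<1$ exactly when the leading principal minors of $I-M$ are positive [19]. Order the indices as $1,3,2$. Then (12) fails exactly when $u<1/(a_0+a_2)$ and $\chi(u)>0$. Finally, $1/(a_0+a_2)\le\frac12$ by (10). ∎

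Beyond (10), at most one value of $u$ has to be tested for $d=4$, and at most four for $d=5$. These values are roots of quadratic or cubic equations.

The additional condition is needed. For $a=(2,a_1,0,a_3)$, the inequalities (10) require only $a_1+a_3\ge2$. However,
$$\chi(u)=(1-2u)^2\,[(4-2a_1a_3)u-1],$$
so the map is positive exactly when $a_1a_3\ge1$.

We next give a family for which the recursion (9) can be solved in every dimension.

**Theorem 4.** *Let $b,c>0$ and $a_k=b^{1-k/d}c^{k/d}$ for $1\le k\le d-1$. Then $\phi_a$ is positive if and only if*
$$a_0+s_n\ge n\quad(n=1,\dots,d),\qquad\text{where } s_n=\sum_{k=1}^{n-1}b^{1-k/n}c^{k/n}. \tag{13}$$

*Proof.* Let $G_n$ be the $n\times n$ matrix with $a_0$ on the diagonal, $b$ above it and $c$ below it. Put $\theta_n=(c/b)^{1/n}$. The matrix $(G_n)_{ij}\theta_n^{\,j-i}$ is circulant with row sum $a_0+s_n$. For $n=d$ it is the matrix of $\phi_a$.

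Diagonal similarity does not change $\Lambda$. Hence (9) gives
$$\Lambda(G_n)=\max\Big\{\frac n{a_0+s_n},\ \Lambda(G_{n-1})\Big\},\qquad \Lambda(G_1)=\frac1{a_0}.$$
Lemma 1 completes the proof. ∎

For $d=3$, every pair $a_1,a_2>0$ has this form, and (13) is precisely (2).

## 6 Non-decomposability of the generalized Choi witnesses

A witness is decomposable if it equals $P_1+P_2^\Gamma$ with $P_1,P_2\ge0$, where $\Gamma$ transposes the first factor. The next criterion is the circulant form of pairwise decomposability [20]. We include its short proof.

**Lemma 3.** *$W_a$ is decomposable if and only if there are real numbers $z_k=z_{-k}$ with*
$$|z_k|\le\sqrt{a_ka_{-k}}\quad\text{for all }k,\qquad\sum_kz_k\omega^{kl}\ge d\,\delta_{l0}\quad\text{for all }l. \tag{14}$$

*Proof.* Let $J$ be the all-ones matrix and $Z_{ij}=z_{j-i}$. The second condition says that $Z-J$ is positive semidefinite. Given (14), take $P_1=\sum(Z-J)_{ij}|ii\rangle\langle jj|$. Then $(W_a-P_1)^\Gamma$ is a direct sum of the scalars $a_0-z_0$ and the blocks
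$$\begin{pmatrix}a_k&-z_k\\-z_k&a_{-k}\end{pmatrix},$$
all of which are positive semidefinite.

Conversely, given a decomposition, put $Z_{ij}=1+\mathrm{Re}\langle ii|P_1|jj\rangle$. Then $Z-J$ is positive semidefinite and $1\le Z_{ii}\le a_0$. For $i\ne j$,
$$|Z_{ij}|\le|\langle ji|P_2|ij\rangle|\le\sqrt{A_{ij}A_{ji}}.$$
Averaging $Z$ over the shifts gives (14). ∎

For $d=5$, Theorem 3 and this linear program together determine the non-decomposable witnesses. In our other cases a single inequality suffices. Recall that a positive map is *atomic* if it is not the sum of a 2-positive and a 2-copositive map.

**Theorem 5.** *Let $\phi_a$ be positive.*

(i) *Suppose that $a_k\le1$ for all $k\ne0$, or that $d=4$, or that $a$ is as in Theorem 4. Then $\phi_a$ is decomposable if and only if*
$$a_0+\sum_{k=1}^{d-1}\sqrt{a_ka_{d-k}}\ge d. \tag{15}$$

(ii) *If $\sum a_k=d$ and $a_k\ne a_{-k}$ for some $k$, then $\phi_a$ is atomic.*

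*Proof.* (i) Necessity is (14) at $l=0$. For sufficiency, assume (15).

Suppose first that $\sqrt{a_ka_{-k}}\le1$ for all $k\ne0$, and take $z_k=\sqrt{a_ka_{-k}}$. Then $Z-J$ has nonpositive off-diagonal entries and nonnegative row sums, so it is positive semidefinite. This covers the cube, and the geometric family when $bc\le1$. When $bc>1$, take $Z=J$.

For $d=4$, put $g=\sqrt{a_1a_3}$ and take
$$z_0=a_0,\qquad z_2=\min\{a_0,a_2\},\qquad z_1=z_3=\min\{g,(z_0+z_2)/2\}.$$
Then $z_0-z_2\ge0$ and $z_0+z_2-2z_1\ge0$. By (10) and (15),
$$z_0+z_2+2z_1=\min\{2a_0+2g,\ a_0+a_2+2g,\ 4a_0,\ 2a_0+2a_2\}\ge4 .$$

(ii) We use a kernel argument of the kind found in [21]. Suppose $W_a=W_1+W_2^\Gamma$, where $W_1,W_2$ are nonnegative on vectors of Schmidt rank at most two.

If all $|\xi_i|=1$, then $W_a$ has zero expectation in $\bar\xi\otimes\xi$. So $W_1$ has zero expectation in $\bar\xi\otimes\xi$, and $W_2$ in $\xi\otimes\xi$. Adding small complex multiples of $|ij\rangle$ to these vectors shows that $W_1(\bar\xi\otimes\xi)=0$ and $W_2(\xi\otimes\xi)=0$.

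Take Fourier coefficients in the phases of $\xi$. For $i\ne j$ this gives $W_1|ij\rangle=0$ and $W_2(|ij\rangle+|ji\rangle)=0$. Therefore
$$A_{ij}=\langle ij|W_2|ij\rangle=\langle ji|W_2|ji\rangle=A_{ji},$$
contrary to the hypothesis. ∎

Thus $\tau_K$ is decomposable when $K=-K$, and atomic for the other $2^{d-1}-2^{\lfloor d/2\rfloor}$ sets $K$. This extends Ha's theorem [11] for consecutive shifts.

Theorem 5 also shows that the condition $a_1\cdots a_{d-1}\ge\big(\frac{d-a_0}{d-1}\big)^{d-1}$ of [4] is not necessary for decomposability. The parameters $(2,1,0,1)$ violate it but satisfy (15).

As an example of a detected state, take $d=7$, $K=\{1,2,4\}$ and the unnormalized state
$$\sigma=\tfrac23|\Omega\rangle\langle\Omega|+\tfrac13\rho_0+\tfrac14\sum_{k\in K}\rho_k+2\sum_{k\in-K}\rho_k .$$
It is PPT because $\frac14\cdot2\ge(\frac23)^2$. The witness of $\tau_{K'}$ has expectation
$$7\big(2-\tfrac34|K'\cap K|+|K'\setminus K|\big),$$
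which is negative only for $K'=K$. This $K$ is not of the form $\{g,2g,3g\}$. So none of the maps $\tau_{\{g,2g,\dots,kg\}}$, and no $\tau_{K'}$ with $|K'|\le2$, has a witness that detects $\sigma$.

Finally, Theorem 4 gives optimal witnesses. A witness is optimal if the product vectors on which its expectation vanishes span the whole space [22]. The following family extends the qutrit family of Ha and Kye [23].

**Corollary 2.** *Let $d\ge3$ and fix the ratio $c/b\ne1$ in Theorem 4. Scale $b,c$ so that $s_d-s_{d-1}=1$, and put $a_0=d-s_d$. Then $\phi_a$ is positive and atomic, and both $W_a$ and $W_a^\Gamma$ are optimal.*

*Proof.* With $\ell=\ln(c/b)$,
$$s_n=\frac{c-b}2\coth\frac\ell{2n}-\frac{b+c}2,\qquad\frac{ds_n}{dn}=\frac{c-b}\ell\Big(\frac{\ell/2n}{\sinh(\ell/2n)}\Big)^2 .$$
The derivative is positive and increasing. Hence $a_0+s_n-n$ is convex in $n$. It vanishes at $d-1$ and $d$, so (13) holds. Theorem 5(ii) gives atomicity.

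Equality holds in Lemma 1(b) for $x=y=\mathbf 1$. For each $j$ it also holds for
$$x_j=y_j=0,\qquad x_{j+k}=1/y_{j+k}=(\theta_{d-1}/\theta_d)^k\quad(1\le k\le d-1).$$
Each such pair gives product vectors $\eta\otimes\xi$ of zero expectation, with $\xi_i=\sqrt{x_i}e^{\mathrm i\varphi_i}$ and $\eta_i=\sqrt{y_i}e^{-\mathrm i\varphi_i}$.

The Fourier coefficients of these vectors in $\varphi$ include all $|il\rangle$ with $i\ne l$, the vector $|\Omega\rangle$, and all $|\Omega\rangle-|jj\rangle$. These span the space.

The coefficients of $\bar\eta\otimes\xi$ include all $|ii\rangle$ and the vectors $\sqrt{y_ix_l}\,|il\rangle+\sqrt{y_lx_i}\,|li\rangle$. The two weights are equal for $x=y=\mathbf 1$. They are unequal for a pair with $j\notin\{i,l\}$, because $\theta_{d-1}\ne\theta_d$. So these vectors span the space as well. ∎

## 7 Conclusion

The condition $\sum a_k\ge d$ characterizes the positive qudit Choi maps on the whole unit cube. Every asymmetric set of shifts gives an atomic Bell diagonal witness, and all these witnesses combine into the separability criterion (8). Outside the cube, uniqueness of the critical maximizer gives the complete classification for $d=4,5$ and for geometric parameters in all dimensions. For $d\ge6$ and arbitrary parameters we obtain the exact reduction (9), but no closed list of inequalities.
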